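# Scenery reconstruction along random walks with unbounded jumps

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *scenery reconstruction problem*, the integers are colored at random, a random walk moves on them, and an observer sees only the sequence of colors under the walker. The task is to recover the coloring up to a shift and a reflection. Nearly all positive results require the steps of the walk to be bounded. For unbounded steps, the best result we know of needs five colors and tails that decay at a sufficiently fast exponential rate.

We prove that reconstruction is possible almost surely for every number of colors $q\ge 2$ and every symmetric step distribution with a finite exponential moment. The decay may be arbitrarily slow, and the walk need not resemble simple random walk.

Our method adapts the extrapolation idea that Chen, De, Lee, Servedio and Sinha used for smoothed trace reconstruction. We delete almost all of the observations and average the first surviving color. As a function of the deletion rate, this average is essentially a power series with integer coefficients, and its constant term is the next unknown color.

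## 1 Introduction

*Scenery reconstruction* asks whether a coloring of the integers can be recovered from what a random walker sees. A *scenery* $\xi$ gives each site of $\mathbb Z$ one of $q$ colors, independently and uniformly. An independent random walk $S_0=0,S_1,S_2,\dots$ takes steps from a known distribution $\mu$. The observer receives only the *record*
$$\chi=(\xi(S_0),\xi(S_1),\xi(S_2),\dots).$$
Two sceneries are *equivalent*, written $\xi\approx\xi'$, if they differ by a shift, possibly composed with a reflection. The goal is to output a scenery equivalent to $\xi$.

The problem grew out of questions of Benjamini, den Hollander and Keane about telling sceneries apart; see the surveys [Kes98, dHS06]. Benjamini and Kesten [BK96] showed that almost all pairs of sceneries can be distinguished. Lindenstrauss [Lin99] showed that some inequivalent pairs cannot, so the randomness of $\xi$ is needed.

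### 1.1 Prior work: Bounded and unbounded jumps

Matzinger [Mat99, Mat05] solved the problem for simple random walk, with three colors and with two. Löwe, Matzinger and Merkl [LMM04] treated walks with bounded jumps, provided there are more colors than possible steps. Lember and Matzinger [LM08] developed statistical methods for two colors and bounded jumps.

Much less is known when the jumps are unbounded, a question attributed to den Hollander. The closest earlier work is that of Hart, Machado and Matzinger [HMM15]. Their approach uses five colors and requires the tail of $\mu$ to decay at a sufficiently fast exponential rate. We know of no result for two colors with unbounded jumps, or for general exponential tails with any number of colors.

### 1.2 This work: All symmetric walks with exponential tails

We remove the restrictions on the number of colors and on the rate of decay.

**Theorem 1 (Reconstruction with unbounded jumps).** *Let $q\ge2$. Let $\mu$ be a symmetric distribution whose support generates $\mathbb Z$, with $\sum_x\mu(x)e^{a|x|}<\infty$ for some $a>0$. There is a measurable map $\mathcal A$ such that $\mathcal A(\chi)\approx\xi$ with probability one.*

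For example, a two-color scenery can be recovered from the record of a simple random walk even after each observation has been deleted independently with probability $0.999$.

### 1.3 Techniques

Most earlier algorithms look for stretches of time in which the walk moves straight, so that it spells out a piece of the scenery. These stretches are recognized because few words can be read from a given location. If $\mu$ has full support, then every word can be read from every location that has the right first color, and this argument is unavailable.

We instead use only averages, and never try to determine an individual step of the walk. The difficulty is that an average taken from an imprecisely known position blurs many sites together. We must undo this blur exactly.

### 1.4 Our approach: Extrapolating from high deletion rates

Chen, De, Lee, Servedio and Sinha [CDLSS21] recover exact subword counts of a string from its traces. They observe that a certain expectation is a polynomial in the deletion rate, with integer coefficients, whose constant term is the desired count. Only high deletion rates can be sampled. They show that the values at those rates nevertheless determine the constant term.

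We find the same structure in a random walk. Suppose that $\xi$ is known on $[-n,n]$ and that the walker is somewhere inside this interval. Delete the subsequent observations at a rate close to $1$ and take the first surviving color. Up to an exponentially small error, the unknown sites to the right contribute to its mean a known multiple of
$$\xi(n+1)+\xi(n+2)z+\xi(n+3)z^2+\cdots,$$
where $z$ depends on the deletion rate. This description holds for $z$ near $1$, whatever the shape of $\mu$. Extrapolating to $z=0$ reveals $\xi(n+1)$ from measurements of accuracy $\exp(-O(\sqrt n\log n))$. A statistical test for recognizing visits to the known interval supplies enough samples, and we obtain the following.

**Theorem 2 (Extending a known piece).** *For every large $n$ there is a procedure* `Extend`$_n$ *that takes the colors on $[-n,n]$ and the first $\exp(O(n^{2/3}))$ symbols of a record, and has the following guarantee. Let $\zeta$ be a random scenery whose colors on $[0.2n,0.6n]$ are uniform, independent of each other, and independent of all other colors. Let the walk be independent of $\zeta$ and start in $[-n,n]$. Then* `Extend`$_n$ *outputs $\zeta(-n-1)$ and $\zeta(n+1)$ with probability at least $1-\exp(-\Omega(n^{2/3}))$.*

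To begin, we need one exactly known piece. We wait for the walk to reach a *marker*, a single site of color $1$ inside a long run of color $0$. A positivity argument certifies that a marker is present, and a second use of extrapolation reads the colors at the ends of the run. Together with Theorem 2 this gives:

**Theorem 3 (Reconstruction on an observable event).** *There are a set $E$ of records with $\Pr[\chi\in E]>0$, determined by finitely many symbols, and a measurable map $\mathcal D$ such that*
$$\Pr[\mathcal D(\chi)\approx\xi\mid\chi\in E]\ge 2/3 .$$

Theorem 1 then follows by a majority vote.

Several ingredients are borrowed. The plan of finding a first piece, growing it, and voting by ergodicity comes from the work of Matzinger and his coauthors; see [LMM04]. Locating a position by correlation tests and then recovering the next symbol by complex analysis is the scheme of [PZ17, HPP18] for average-case trace reconstruction. Correlation tests for sceneries go back to [BK96]. The extremal estimate of [CDLSS21] belongs to a line of work that includes [BEK99]. To our knowledge, the use of extrapolation for sceneries and the marker argument are new.

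### 1.5 Discussion and future work

Theorem 1 does not cover every recurrent walk. We use the exponential moment throughout, and polynomial tails seem to need a different idea. We use symmetry in an essential way only to find the first piece, so centered asymmetric walks look more accessible. We make no claim about running time.

## 2 Preliminaries

**Notation.** Intervals consist of integers, and logarithms are natural. We write $\Pr_x$ and $\mathbf E_x$ for a walk started at $x$ in a fixed scenery. Without a subscript, $\Pr$ and $\mathbf E$ include the randomness of the scenery. We put
$$p_t(x)=\Pr\nolimits_0[S_t=x],\qquad P^tf(x)=\sum_yp_t(y-x)f(y),\qquad \nu P^tf=\sum_x\nu(x)P^tf(x).$$
Positive constants $c,C$ depend only on $\mu$ and $q$ and may change from line to line. Numbered constants stay fixed.

**Colors.** We name the colors by the integers in $\Sigma=\{2^i-1:0\le i<q\}$. Thus $0,1\in\Sigma$. Moreover, if $a,b\in\Sigma$ and $a+b\in2\Sigma$, then $a=b$.

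**Laziness.** The observer can toss a fair coin at each step to decide whether to repeat the current symbol. This produces a record for the step distribution $(\mu+\delta_0)/2$. By Fubini's theorem, a randomized decoder that succeeds almost surely yields a deterministic one. We therefore assume that $1/2\le\mu(0)<1$.

**Random walk estimates.** The following facts are standard consequences of Fourier inversion, the local central limit theorem, and Doob's inequality [LL10].

- **(W1)** For $t\ge1$, we have $p_t(x)\le C/\sqrt t$ and $|p_t(x)-p_t(y)|\le C|x-y|/t$.
- **(W2)** For each $A$ there is $c_A>0$ such that $p_t(x)\ge c_A/\sqrt t$ whenever $t$ is large and $|x|\le A\sqrt t$.
- **(W3)** $\Pr_0[\max_{s\le t}|S_s|\ge a]\le2\exp(-c\min\{a^2/t,a\})$.

Let $\Lambda_T$ be the number of times $t<T$ with $S_t=0$.

**Lemma 4.** *If $T$ is large and $|x|\le T^{0.01}$, then $\Pr_x[\Lambda_T<T^{0.3}]\le T^{-0.04}$.*

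*Proof.* Let $H$ be the hitting time of $0$. We have $\mathbf E_x\Lambda_t\le\Pr_x[H<t]\,\mathbf E_0\Lambda_t$. By (W2), $\mathbf E_0\Lambda_t\ge c\sqrt t$. By (W1), $\mathbf E_0\Lambda_t-\mathbf E_x\Lambda_t\le1+C|x|\log t$. Hence
$$\Pr\nolimits_x[H\ge t]\le C(1+|x|)\log t/\sqrt t .$$
Averaging over one step, a return to $0$ takes more than $t+1$ steps with probability at most $C\log t/\sqrt t$. Take $t=\lfloor T^{0.7}/3\rfloor$ and apply a union bound to the first hit and the next $\lceil T^{0.3}\rceil$ returns. ∎

## 3 From one observable event to almost sure reconstruction: Proof of Theorem 1

*Proof of Theorem 1 using Theorem 3.* The sceneries $\xi_t=\xi(S_t+\cdot)$ form a stationary Markov chain. An invariant set for this chain is invariant under all shifts in the support of $\mu$. It is therefore shift invariant and has probability $0$ or $1$, so the chain is ergodic. Note that $\chi_t=\xi_t(0)$ and $\xi_t\approx\xi$.

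Let $t_1<t_2<\cdots$ be the times at which $(\chi_t,\chi_{t+1},\dots)\in E$, and let $\zeta_i=\mathcal D(\chi_{t_i},\chi_{t_i+1},\dots)$. By the ergodic theorem, almost surely there are infinitely many such times, and $\{i:\zeta_i\approx\xi\}$ has density at least $2/3$.

Let $\mathcal A$ output the first $\zeta_i$ for which $\{j:\zeta_j\approx\zeta_i\}$ has lower density greater than $1/2$. This map is measurable, and its output is almost surely equivalent to $\xi$. ∎

## 4 Reading a color from a distance

### 4.1 The first surviving observation

For small $\kappa>0$, put $M(\kappa)=\sum_x\mu(x)e^{\kappa x}$ and $r=1/M(\kappa)$, and define
$$G_\kappa(x)=(1-r)\sum_{u\ge0}r^up_u(x).$$
This is the law of the walker's displacement at the first surviving observation, when observations are deleted at rate $r$. Since $M(\kappa)-1$ has order $\kappa^2$,
$$(1-r)\sum_{u>n^2}r^u\le e^{-cn}\qquad\text{whenever }\kappa\ge n^{-1/2}/2. \tag{1}$$

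**Lemma 5.** *There is $\lambda>0$ such that, for all small $\kappa>0$ and all $x$,*
$$G_\kappa(x)=c_\kappa e^{-\kappa|x|}+O(\kappa^2e^{-\lambda|x|}),\qquad \kappa/3\le c_\kappa\le\kappa.$$
*In particular, $\frac\kappa4e^{-\kappa|x|}\le G_\kappa(x)\le2\kappa e^{-\kappa|x|}$ for small $\kappa$.*

*Proof.* The function $\Phi(w)=\sum_x\mu(x)w^x$ is analytic near the unit circle. On that circle, the only zero of $1-\Phi$ is a double zero at $w=1$. Choose $\lambda$ so that it is also the only zero in the closed annulus $e^{-\lambda}\le|w|\le e^\lambda$.

For small $\kappa$, the function $M(\kappa)-\Phi$ is bounded away from zero on the boundary of the annulus. By Rouché's theorem it has exactly two zeros inside, and these are $e^{\pm\kappa}$. Now
$$G_\kappa(x)=\frac1{2\pi i}\oint_{|w|=1}\frac{M(\kappa)-1}{M(\kappa)-\Phi(w)}\,w^{-x-1}\,dw .$$
For $x\ge0$, move the contour to $|w|=e^\lambda$. The pole at $e^\kappa$ contributes $c_\kappa e^{-\kappa x}$, where
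$$c_\kappa=\frac{M(\kappa)-1}{M'(\kappa)}=(1+o(1))\frac\kappa2 .$$
The remaining integral is $O(\kappa^2e^{-\lambda x})$. Symmetry handles $x<0$. ∎

### 4.2 Extrapolation

We use the following result.

**Theorem 6 ([CDLSS21, Section 6]).** *There is an absolute constant $C$ with the following property. Let $m\ge2$, and let $p$ be a real polynomial of degree at most $m$. Suppose that $|p(0)|\ge1/2$ and that all coefficients have absolute value at most $m$. Then, for $0<\rho<1$,*
$$\max_{1-\rho\le z\le1-\rho/2}|p(z)|\ge m^{-C/\rho}.$$

**Corollary 7.** *Let $f$ be a power series with integer coefficients in $[-2^q,2^q]$ and $f(0)\ne0$. For large $n$, some $\kappa\in[n^{-1/2}/2,\,2n^{-1/2}]$ satisfies $|f(e^{-\kappa})|\ge\exp(-C\sqrt n\log n)$.*

*Proof.* Apply Theorem 6 with $\rho=n^{-1/2}$ and $m=n^2$ to the truncation of $f$ at degree $n^2$. On the interval in question, the omitted tail is at most $\exp(-cn^{3/2})$. ∎

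The first application concerns a walk that starts at one exactly specified site.

**Lemma 8.** *Let $(a_d)_{d\ge1}$ be integers in $[-2^q,2^q]$ whose first nonzero term has index $d_0\in[L/2,2L]$. For large $L$,*
$$\max_{0\le u\le L^2}\Big|\sum_da_d\,p_u(d)\Big|\ge\exp(-C\sqrt L\log L).$$

*Proof.* Call the maximum $\epsilon$. Let $f(z)=\sum_{j\ge0}a_{d_0+j}z^j$, and choose $\kappa$ by Corollary 7 with $n=L$. By (1),
$$\Big|\sum_da_dG_\kappa(d)\Big|\le\epsilon+e^{-cL}.$$
By Lemma 5, the sum on the left equals $c_\kappa e^{-\kappa d_0}f(e^{-\kappa})+O(e^{-cL})$. Since $\kappa d_0\le4\sqrt L$, the lemma follows. ∎

The second application allows spread-out starting positions. We use two starting distributions in order to tell left from right.

**Lemma 9.** *Let $\nu_1$ and $\nu_2$ be probability measures on $[0.2n,0.3n]$ and $[0.5n,0.6n]$, respectively. Let $\zeta,\zeta'$ be sceneries that agree on $[-n,n]$ and differ at $n+1$ or at $-n-1$. For large $n$,*
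$$\max_{i\in\{1,2\}}\ \max_{0\le u\le n^2}|\nu_iP^u(\zeta-\zeta')|\ge\exp(-C\sqrt n\log n).$$

*Proof.* Call the maximum $\epsilon$, and put $\eta=\zeta-\zeta'$. Define
$$X=\sum_{x>n}\eta(x)e^{-\kappa x},\qquad Y=\sum_{x<-n}\eta(x)e^{\kappa x}.$$
By Corollary 7, we can choose $\kappa\in[n^{-1/2}/2,\,2n^{-1/2}]$ so that
$$\max\{|X|,|Y|\}\ge e^{-\kappa(n+1)}\exp(-C\sqrt n\log n).$$

Let $\alpha_i=\sum_y\nu_i(y)e^{\kappa y}$ and $\beta_i=\sum_y\nu_i(y)e^{-\kappa y}$. The supports of the $\nu_i$ are at distance at least $0.4n$ from the support of $\eta$. Thus (1) and Lemma 5 give
$$c_\kappa|\alpha_iX+\beta_iY|\le\epsilon+e^{-cn}\qquad(i=1,2).$$
The coefficients $\alpha_i,\beta_i$ are at most $e^{\kappa n}$, and
$$\alpha_2\beta_1-\alpha_1\beta_2\ge e^{0.2\kappa n}-1\ge1 .$$
Cramer's rule therefore gives $\max\{|X|,|Y|\}\le2e^{\kappa n}(\epsilon+e^{-cn})/c_\kappa$. Comparing the two bounds proves the lemma. ∎

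## 5 Extending a known piece: Proof of Theorem 2

To apply Lemma 9, we must recognize times at which the walker is in the known interval. We first give a test for a block of constant size, and then run it on many consecutive blocks.

### 5.1 A test for one block

The important point in the next lemma is that $\gamma$ does not depend on $\epsilon$.

**Lemma 10.** *There are an integer $A\ge2$ and a number $\gamma\in(0,1/2)$ with the following property. For every $\epsilon>0$ and all sufficiently large $b$, there is a relation "$w$ matches $v$" between words $w\in\Sigma^{2b^2}$ and colorings $v$ of $B=[-Ab,Ab]$ such that:*

1. *Every fixed word matches a uniformly random coloring with probability at most $\epsilon$.*
2. *Suppose the scenery is uniformly random and the walk starts at any site of $[-b,b]$. With probability at least $2\gamma$, the walk stays in $B$ through time $2b^2$ and its first $2b^2$ symbols match $\xi|_B$.*

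*Proof.* By the central limit theorem, there are $c_0>0$ and an integer $d_0\ge1$ with
$$\Pr\nolimits_0[d\le|S_{d^2}|<2d]\ge c_0\qquad(d\ge d_0).$$
Choose $A$ so that, for every $b$, the event "stay" that the walk remains in $B$ through time $2b^2$ has probability at least $1-c_0/2$. Fix an integer $N$, put $d_j=2^jd_0$ and $u_j=d_j^2$ for $1\le j\le N$, and assume $b\ge d_N^3$.

*The statistics.* Let $\omega$ be a bijection from $\Sigma$ to the $q$th roots of unity, and put $g(a,a')=\operatorname{Re}(\omega(a)\overline{\omega(a')})$. Then $g(a,a)=1$. For a uniform coloring $v$, the variables $g(v_x,v_y)$ with $x<y$ are centered and pairwise uncorrelated, with a common variance in $[1/2,1]$. Define
$$U_j(w)=\sqrt{\frac{d_j}{b^3}}\Big(\sum_{0\le t<b^2}g(w_t,w_{t+u_j})-b^2p_{u_j}(0)\Big),$$
$$V_j(v)=\frac1{\sqrt{bd_j}}\sum_{\substack{x,y\in B\\ d_j\le y-x<2d_j}}g(v_x,v_y).$$
The $V_j$ are centered and orthogonal, with $\mathbf EV_j^2\le3A$. They have degree two in independent uniform variables. Hypercontractivity [OD14, Chapter 10] thus gives $\|V_j\|_4\le C\|V_j\|_2\le C$. Here and below, constants do not depend on $N$ or $b$.

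*The second moment of $U_j$.* Let $w$ be the record of the walk, and drop the index $j$. Let $\Delta$ count the times $t<b^2$ with $S_t=S_{t+u}$. For $x<y$, let $m(x,y)$ count those with $\{S_t,S_{t+u}\}=\{x,y\}$. Then
$$\sum_tg(w_t,w_{t+u})=\Delta+\sum_{x<y}m(x,y)\,g(\xi(x),\xi(y)).$$
We have $\mathbf E\Delta=b^2p_u(0)$. Also $\operatorname{Var}\Delta\le2ub^2$, because terms at least $u$ apart are independent.

For $t'>t+u$, (W1) bounds the probability that $t$ and $t'$ give the same pair of sites by $C/(d\sqrt{t'-t-u})$. Summing over $t,t'$ gives
$$\mathbf E\sum_{x<y}m(x,y)^2\le3ub^2+Cb^3/d .$$
Consequently $\mathbf EU_j^2\le5d^3/b+C\le C_0$ for a constant $C_0$.

*The correlation.* Condition on a path in the event "stay". The conditional expectation of $U_jV_j$ is at least
$$\frac1{2b^2}\,\#\{t<b^2:\ d_j\le|S_{t+u_j}-S_t|<2d_j\}.$$
Hence $Z=\mathbf 1_{\rm stay}\,N^{-1}\sum_jU_jV_j$ has mean at least $c_0/4$. Hölder's inequality gives $\|Z\|_{4/3}\le\max_j\|U_j\|_2\|V_j\|_4\le C$, and also
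$$c_0/4\le c_0/8+\|Z\|_{4/3}\Pr[Z\ge c_0/8]^{1/4}.$$
So $\Pr[Z\ge c_0/8]\ge3\gamma$ for a constant $\gamma>0$.

*The test.* Say that $w$ matches $v$ if
$$\sum_jU_j(w)V_j(v)\ge c_0N/8\qquad\text{and}\qquad\sum_jU_j(w)^2\le C_0N/\gamma .$$
For the record of the walk, the second condition fails with probability at most $\gamma$ by Markov's inequality. This proves item 2.

For a fixed $w$ satisfying the second condition, $\sum_jU_j(w)V_j(v)$ is centered and has variance at most $3AC_0N/\gamma$. By Chebyshev's inequality, a match has probability $O(1/N)$. Taking $N$ large proves item 1. ∎

### 5.2 The procedure `Extend` and its analysis

By (W2), there is $c_1\in(0,1)$ such that, for all large $b$,
$$p_{b^2}(y)\ge\frac{c_1}{2b+1}\qquad\text{for }|y|\le(3A+2)b. \tag{2}$$
Put $C_1=1+\log(1/(c_1\gamma))$ and $C_2=40(C_1+2)$. Choose $\epsilon$ with $2\epsilon^{\gamma/2}\le e^{-C_2-1}$. Then fix $b$ large enough for (2) and Lemma 10. Set
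$$k=\lceil n^{2/3}\rceil,\qquad\ell=3b^2k,\qquad T=\lceil e^{C_2k}\rceil .$$

Let $K_1=[0.2n,0.3n]$ and $K_2=[0.5n,0.6n]$. Let $J_1$ and $J_2$ be the intervals of $k(2Ab+1)$ sites starting at $\lceil0.25n\rceil$ and $\lceil0.55n\rceil$. For large $n$, each $J_i$ is at distance at least $n/30$ from the complement of $K_i$. Cut $J_i$ into $k$ blocks, each a translate of $B$. The *core* of a block is the corresponding translate of $[-b,b]$.

A word $w_0\cdots w_\ell$ has $k$ *windows*, the $j$th being $w_{3b^2j-2b^2}\cdots w_{3b^2j-1}$. Let $W_i$ be the set of words such that, for at least $\gamma k/2$ values of $j$, the $j$th window matches the colors of the $j$th block of $J_i$. Define
$$\nu_i(y)=\sum_{x\in K_i}\Pr\nolimits_x\big[S_0,\dots,S_\ell\in K_i,\ \ \chi_0\cdots\chi_\ell\in W_i,\ \ S_\ell=y\big].$$
Let $|\nu_i|$ be its total mass and $\bar\nu_i=\nu_i/|\nu_i|$. All of these objects are determined by the colors on $K_i$.

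The procedure `Extend`$_n$ is as follows. If a step is impossible, it gives an arbitrary answer.

1. Compute $W_i$ and $\bar\nu_i$ from the known colors, for $i=1,2$.
2. For $0\le u\le n^2$, let $\hat f_i(u)$ be the average of $\chi_{t+\ell+u}$ over all $t<T$ with $\chi_t\cdots\chi_{t+\ell}\in W_i$.
3. Find a scenery $\zeta'$ that has the given colors on $[-n,n]$ and satisfies $|\hat f_i(u)-\bar\nu_iP^u\zeta'|\le e^{-k}$ for all $i$ and $u$.
4. Output $\zeta'(-n-1)$ and $\zeta'(n+1)$.

We analyze it through three claims. The first two say that $W_i$ is reasonably likely inside $K_i$ and never occurs elsewhere.

**Claim 11.** *With probability at least $1-e^{-ck}$ over $\zeta$, we have $|\nu_i|\ge e^{-C_1k}$.*

*Proof.* Call a block *good* if a walk from a uniformly random site of its core has probability at least $\gamma$ of staying in the block for $2b^2$ steps and producing a match. This depends only on the colors of the block. By Lemma 10, blocks are good independently, each with probability at least $\gamma$. So at least $\gamma k/2$ of them are good, except with probability $e^{-ck}$.

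Start the walk in the first block. For $j=1,\dots,k$, require it to reach the core of block $j$ after $b^2$ steps and then to stay in that block for $2b^2$ steps. If the block is good, also require a match. By (2), each round succeeds with conditional probability at least $c_1\gamma$. If all rounds succeed, the record lies in $W_i$.

By (W3), the walk leaves $K_i$ within $\ell$ steps with probability at most $e^{-cn}$. Hence $|\nu_i|\ge(c_1\gamma)^k-e^{-cn}\ge e^{-C_1k}$. ∎

**Claim 12.** *With probability at least $1-3e^{-k}$, every $t<T$ with $\chi_t\cdots\chi_{t+\ell}\in W_i$ satisfies $S_t,\dots,S_{t+\ell}\in K_i$.*

*Proof.* Fix $t$, and condition on the path and on the colors outside $J_i$. If the path avoids $J_i$ during $[t,t+\ell]$, then the word $\chi_t\cdots\chi_{t+\ell}$ is determined, while the colors on $J_i$ remain uniform. By Lemma 10, the word lies in $W_i$ with probability at most
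$$2^k\epsilon^{\gamma k/2}\le e^{-(C_2+1)k}.$$
By (W3), the probability that the path both meets $J_i$ and leaves $K_i$ during $[t,t+\ell]$ is at most $e^{-cn}$. Sum over $t<T$. ∎

The third claim says that time averages weight all starting sites in $[0,n]$ equally.

**Claim 13.** *Fix the scenery and the start of the walk. Let $F_t\in[0,2^q]$ be a fixed function of $(S_t,\dots,S_{t+2n^2})$ that vanishes unless $S_t\in[0,n]$. Put $\varphi(x)=\mathbf E_xF_0$. Then*
$$\mathbf E\Big(\sum_{t<T}F_t-\Lambda_T\sum_x\varphi(x)\Big)^2\le Cn^3\sqrt T\log T .$$

*Proof.* The variables $F_t-\varphi(S_t)$ are bounded and vanish unless $S_t\in[0,n]$. By the Markov property, two of them are orthogonal if their indices differ by at least $2n^2$. By (W1), their sum has second moment at most
$$Cn^2\sum_{t<T}\Pr[S_t\in[0,n]]\le Cn^3\sqrt T .$$

It remains to bound $\sum_{t<T}\psi(S_t)$, where $\psi=\varphi-(\sum_x\varphi(x))\mathbf 1_{\{0\}}$. The function $\psi$ is supported on $[0,n]$, sums to zero, and has $\|\psi\|_1\le Cn$. So (W1) gives $\|P^v\psi\|_\infty\le Cn^2/(v+1)$ for $v\ge0$. Therefore
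$$\mathbf E\Big(\sum_{t<T}\psi(S_t)\Big)^2\le2\sum_{t<T}\mathbf E|\psi(S_t)|\sum_{v<T}\|P^v\psi\|_\infty\le Cn^3\sqrt T\log T.\qquad∎$$

*Proof of Theorem 2.* Let $I_t$ be the indicator that $\chi_t\cdots\chi_{t+\ell}\in W_i$ and $S_t,\dots,S_{t+\ell}\in K_i$. Apply Claim 13 to $F_t=I_t$ and to $F_t=I_t\chi_{t+\ell+u}$. The corresponding values of $\sum_x\varphi(x)$ are $|\nu_i|$ and $\nu_iP^u\zeta$.

By Chebyshev's inequality and a union bound, the following hold for all $i$ and $u\le n^2$, except with probability $T^{-0.03}$:
$$\Big|\sum_{t<T}I_t-\Lambda_T|\nu_i|\Big|\le T^{0.27},\qquad\Big|\sum_{t<T}I_t\chi_{t+\ell+u}-\Lambda_T\,\nu_iP^u\zeta\Big|\le T^{0.27}.$$
By Lemma 4 and Claims 11 and 12, we may also assume that $\Lambda_T\ge T^{0.3}$, that $|\nu_i|\ge e^{-C_1k}$, and that Step 2 averages over exactly the times with $I_t=1$. The total failure probability is at most $e^{-ck}$. Dividing the two estimates gives
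$$|\hat f_i(u)-\bar\nu_iP^u\zeta|\le CT^{-0.03}e^{C_1k}\le e^{-k}.$$

Thus the true scenery satisfies the constraints of Step 3. Any other solution $\zeta'$ has $|\bar\nu_iP^u(\zeta-\zeta')|\le2e^{-k}$ for all $i$ and $u$. Since $k$ is much larger than $\sqrt n\log n$, Lemma 9 shows that $\zeta'$ agrees with $\zeta$ at $\pm(n+1)$. ∎

## 6 Finding a first piece: Proof of Theorem 3

In this section $L$ is large and $o(1)$ refers to $L\to\infty$. We reuse the letters $k$ and $\ell$, and set
$$L'=L-\lceil L^{0.52}\rceil,\quad k=\lceil L^{0.55}\rceil,\quad h=\lceil L^{0.6}\rceil,\quad s=\lceil L^{1.3}\rceil,\quad\ell=(2k+1)s .$$
We also need three much smaller parameters:
$$j=\lceil(\log L)^{1.1}\rceil,\qquad j'=\lceil(\log L)^{1.2}\rceil,\qquad n_0=\lceil(\log L)^{1.4}\rceil .$$

### 6.1 Markers and signals

A site $x$ is a *marker* if $\xi(x)=1$ and $\xi(y)=0$ whenever $0<|y-x|\le L'$.

Divide the first $2sk$ symbols of a word $w_0\cdots w_\ell$ into $k$ *episodes* of length $2s$. The word is a *signal* if all of the following hold:

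- each episode has a nonzero symbol among its first $s$ symbols;
- each episode has at most $L$ nonzero symbols;
- the last symbol is $w_\ell=1$.

An occurrence of a signal in the record is *located at $x$* if the walk stays within distance $L/2$ of $x$ throughout it. If $x$ is a marker, such an occurrence ends with the walk exactly at $x$.

**Lemma 14.** *There is a constant $C_3$ such that a walk started at a marker $x$ begins with a signal located at $x$ with probability at least $e^{-C_3k}$.*

*Proof.* Suppose an episode starts within $\sqrt s$ of $x$. By (W2), the expected number of visits to $x$ in its first $s$ steps is at least $c\sqrt s$. By (W1), the expected number given at least one visit is at most $C\sqrt s$. So a visit occurs with probability at least $c$. After that visit, (W2) shows that the next episode starts within $\sqrt s$ of $x$ with probability at least $c$.

The episode contains more than $L$ visits with probability at most $C\sqrt s/L=o(1)$. By (W3), the walk moves farther than $L/4$ during it with probability at most $\exp(-cL^{0.7})$. Hence each episode behaves as required with conditional probability bounded below by a constant.

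Finally, the last $s$ steps stay within $L/2$ of $x$ and end at $x$ with probability at least $c/\sqrt s$. ∎

Put $\Theta=\lceil e^{4(C_3+5)k}\rceil$. Call a marker $x$ *well surrounded* if every interval of $h$ sites contained in $\{y:L'<|y-x|\le4\Theta^2\}$ has at least $h/4$ nonzero colors.

**Lemma 15.** *Fix a constant $D$, and let $L$ be large. Suppose that $x$ is a well surrounded marker and that the walk starts within $2\Theta^2$ of $x$. The probability that it begins with a signal not located at $x$ is at most $e^{-Dk}$.*

*Proof.* We first show that a walk from any site $y$ with $L'<|y-x|\le3\Theta^2$ sees more than $L$ nonzero symbols in its first $s$ steps, with probability $1-o(1)$.

Assume $y>x$, the other case being symmetric. Let $t_i=h^2\lceil\log L\rceil^i$ for $0\le i\le I=\lceil\log\log L\rceil$. Then $t_I\le s$. By Chebyshev's inequality, with probability $1-O(I/\log L)$ we have $|S_{t_{i-1}}-y|\le\sqrt{t_i}$ for all $1\le i\le I$.

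The interval $[y,y+\sqrt{t_i}]$ has at least $\sqrt{t_i}/8$ nonzero colors. Given such a position at time $t_{i-1}$, (W2) shows that each time in $(t_i/2,t_i]$ has a nonzero symbol with probability at least $c$. The number of these times with a nonzero symbol has mean at least $ct_i$ and is at most $t_i$. It therefore exceeds $L$ with probability at least $c$, since $t_i\ge L^{1.2}$. So the overall failure probability is at most
$$\delta=(1-c)^I+O(I/\log L)=o(1).$$

By (W3), except with probability $\exp(-cL^{0.7})$, the walk never moves more than $L/3$ within $3s$ consecutive steps of $[0,\ell]$. Assume this. Then the walk stays within $3\Theta^2$ of $x$.

In a signal, consecutive nonzero symbols are at most $3s$ steps apart, and every time is within $3s$ steps of a nonzero symbol. So if one nonzero symbol is read at $x$, then all are, and the signal is located at $x$.

Otherwise, the first nonzero symbol of each episode is read at a site $y$ as above. The following $s$ steps belong to the same episode, so they contain at most $L$ nonzero symbols. By the strong Markov property, this happens in all $k$ episodes with probability at most $\delta^k$. Finally, $\delta^k+\exp(-cL^{0.7})\le e^{-Dk}$ for large $L$. ∎

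### 6.2 The event $E$ and its analysis

The *profile* of a site $x$ is the sequence $a_d(x)=\xi(x+d)+\xi(x-d)$, $d\ge1$. If $\xi(x)=1$, then symmetry of $\mu$ gives
$$P^u\xi(x)=p_u(0)+\sum_{d\ge1}a_d(x)\,p_u(d). \tag{3}$$

Call a sequence $(a_d)$ of integers in $[0,2^q]$ *admissible* if
$$a_d=0\ \ (d\le L),\qquad a_d=2\ \ (L<d\le L+j'),\qquad a_d\in2\Sigma\ \ (d\le L+1+n_0).$$
Suppose a site $x$ of color $1$ has an admissible profile. Then $x$ is a marker, and on each side its run of zeros ends in a *wall* of $j'$ sites of color $1$. By our naming of the colors, we also have $\xi(x\pm d)=a_d(x)/2$ for all $1\le d\le L+1+n_0$.

Let $N=\lceil e^{4k}\rceil$ and $\tau_0=\ell$. Let $\tau_{i+1}$ be the first time $t\ge\tau_i+L^2$ at which a signal ends. When these times are finite, put
$$\hat f(u)=\frac1N\sum_{i<N}\chi_{\tau_i+u}\qquad(0\le u\le L^2).$$
A sequence $(a_d)$ *fits* if
$$\Big|\hat f(u)-p_u(0)-\sum_da_dp_u(d)\Big|\le e^{-k}\qquad\text{for all }0\le u\le L^2 .$$

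We define $E$ to be the event that $\chi_0\cdots\chi_\ell$ is a signal, $\tau_{N-1}\le\Theta$, and some admissible sequence fits. It is determined by finitely many symbols.

We compare $E$ with an unobservable event $R$, which says that $\chi_0\cdots\chi_\ell$ is a signal located at $S_\ell$ and that $S_\ell$ has an admissible profile. By Lemma 14,
$$\Pr[R]\ge q^{-2L-2n_0-3}e^{-C_3k}. \tag{4}$$

Let $X$ be the union of the following four exceptional events.

- **(X1)** The walk leaves $[-\Theta^2,\Theta^2]$ by time $\Theta$.
- **(X2)** $\tau_{N-1}<\infty$, and $|\hat f(u)-\frac1N\sum_{i<N}P^u\xi(S_{\tau_i})|>e^{-k}/2$ for some $u\le L^2$.
- **(X3)** Some marker in $[-\Theta^2,\Theta^2]$ is not well surrounded.
- **(X4)** There is a well surrounded marker $x\in[-\Theta^2,\Theta^2]$ such that, at some time $t\le\Theta$ with $|S_t|\le\Theta^2$, a signal begins that is not located at $x$.

**Claim 16.** $\Pr[X]=o(\Pr[R])$.

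*Proof.* By (W3), (X1) has probability at most $2e^{-c\Theta^2}$.

For fixed $u$, the variables $\mathbf 1[\tau_i<\infty]\,(\chi_{\tau_i+u}-P^u\xi(S_{\tau_i}))$ are bounded martingale differences, because $\tau_{i+1}\ge\tau_i+L^2$. Azuma's inequality bounds the probability of (X2) by $2(L^2+1)\exp(-ce^{2k})$. Both bounds are negligible compared with (4).

The expected number of markers in $[-\Theta^2,\Theta^2]$ is at most $3\Theta^2q^{-2L'}$. Given that a site is a marker, Hoeffding's inequality shows that it fails to be well surrounded with probability at most $8\Theta^2e^{-h/8}$. So (X3) has probability at most $q^{-2L}e^{-h/8+O(k)}$. By Lemma 15, (X4) has probability at most $6\Theta^3q^{-2L'}e^{-Dk}$ for any constant $D$.

Since $k=o(h)$, $L-L'=o(k)$ and $n_0=o(k)$, both of these are $o(\Pr[R])$ when $D$ is large enough. ∎

The next claim is the heart of this section. It makes no prior assumption that a marker exists.

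**Claim 17.** *On $E\setminus X$, the event $R$ holds, and every admissible sequence that fits agrees with the profile of $S_\ell$ for $d\le2L$.*

*Proof.* Let $(a_d)$ be admissible and fit. Each site $S_{\tau_i}$ has color $1$. By (3) and the failure of (X2),
$$\frac1N\sum_{i<N}\sum_{d\ge1}a_d(S_{\tau_i})\,p_u(d)\le\sum_{d>L}a_d\,p_u(d)+2e^{-k}\qquad(0\le u\le L^2).$$
Take $\kappa=L^{-1/2}$ and sum these inequalities with weights $(1-r)r^u$. By (1) and Lemma 5,
$$\frac1N\sum_{i<N}\sum_{d\ge1}a_d(S_{\tau_i})\,G_\kappa(d)\le Ce^{-\sqrt L}.$$
So some $x=S_{\tau_i}$ has $\sum_da_d(x)G_\kappa(d)\le Ce^{-\sqrt L}$.

Every term of this sum is nonnegative. A nonzero $a_d(x)$ with $d\le L'$ would by itself contribute at least
$$\frac\kappa4e^{-\kappa L'}\ge\frac1{4\sqrt L}\,e^{-\sqrt L+L^{0.02}},$$
which is too large. Hence $x$ is a marker.

Since (X1) and (X3) fail, $x$ lies in $[-\Theta^2,\Theta^2]$ and is well surrounded. Since (X4) fails, all signals ending by time $\Theta$ are located at $x$, including the first. Therefore $S_{\tau_i}=x$ for every $i<N$. Using (3) and (X2) again,
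$$\Big|\sum_d(a_d-a_d(x))\,p_u(d)\Big|\le2e^{-k}\qquad(0\le u\le L^2).$$
Both sequences vanish for $d\le L'$, and $k$ is much larger than $\sqrt L\log L$. By Lemma 8, they agree for all $d\le2L$. In particular, the profile of $x=S_\ell$ is admissible, so $R$ holds. ∎

We record the conditional distribution given $R$. For each $x$, the event $R\cap\{S_\ell=x\}$ is the intersection of two events. The first depends only on $S_0,\dots,S_\ell$. The second says that $x$ has color $1$ and an admissible profile. So, given $R$ and the path up to time $\ell$:

- The walk continues from $x=S_\ell$, independently of the scenery.
- The marker, the zeros and the walls are deterministic.
- For $L+j'<d\le L+1+n_0$, the two sites $x\pm d$ share one uniform color.
- These shared colors and all the remaining colors are independent and uniform.

**Claim 18.** $\Pr[E\mid R]=1-o(1)$.

*Proof.* Condition on $R$ and let $x=S_\ell$. Let $\sigma_0=\ell$, and let $\sigma_{i+1}$ be the first visit to $x$ at or after time $\sigma_i+2L^2$. By Lemma 4, with probability $1-o(1)$ at least
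$$\frac{(\Theta/2)^{0.3}}{2L^2}-1\ge e^{(C_3+5)k}$$
of the times $\sigma_1,\sigma_2,\dots$ come before $\ell+\Theta/2$.

We have $\ell\le2L^2$. By Lemma 14, each of these times starts a signal with conditional probability at least $e^{-C_3k}$, given the past. So at least $N$ of them do, with probability $1-o(1)$. These signals end by time $\Theta$, at times separated by at least $2L^2$. Hence $\tau_{N-1}\le\Theta$.

By Claim 16, we may assume that $X$ fails. Then all of the $\tau_i$ with $i<N$ are visits to $x$. By (3), the profile of $x$ fits, so $E$ holds. ∎

### 6.3 Handing the piece to `Extend`

Let $\sigma$ be the first time $t\ge\ell+j$ at which the last $j$ symbols all equal $1$. On $E$, the decoder $\mathcal D$ proceeds as follows.

1. Choose an admissible sequence $(a_d)$ that fits.
2. Color $[-n_0,-1]$ with $0$, and give each $y\in[0,n_0]$ the color $a_{L+1+y}/2$.
3. Run `Extend`$_n$ for $n=n_0,n_0+1,\dots$ on the record $\chi_\sigma,\chi_{\sigma+1},\dots$, each time supplying the colors found so far.

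*Proof of Theorem 3.* Condition on $R$ and let $x=S_\ell$. Let $Q$ be the event that $S_\sigma$ lies in a wall and the walk stays within $L+j'$ of $x$ during $[\ell,\sigma]$.

We first show that $\Pr[Q\mid R]=1-o(1)$. With probability $1-o(1)$, all of the following hold after time $\ell$.

- The walk reaches distance at least $L+j'/2$ from $x$ within $L^3$ steps, by (W1).
- None of the first $L^3+j$ steps is longer than $j'/10$, since $L^3e^{-cj'}\to0$.
- Among those steps, no $j-1$ consecutive ones are all zero, since $L^3\mu(0)^{j-1}\to0$.
- After first reaching distance at least $L+j'/2$, the walk moves at most $j'/4$ in the next $j$ steps, by (W3).

The walk then spends $j$ consecutive steps in a wall before ever passing beyond one. It cannot earlier have produced $j$ consecutive symbols $1$ ending at the marker. Thus $Q$ holds.

Given $R$ and $x$, the event $Q$ depends only on the walk, and so do $\sigma$ and $S_\sigma$ on $Q$. Condition also on $Q$ and on the path up to time $\sigma$. Let $\theta\in\{\pm1\}$ be the sign of $S_\sigma-x$, and put
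$$\zeta(y)=\xi\big(x+\theta(L+1+y)\big).$$
Then $\zeta\approx\xi$. By symmetry of $\mu$, the sequence $\chi_\sigma,\chi_{\sigma+1},\dots$ is the record of $\zeta$ along an independent walk started in $[0,j'-1]$. The colors $\zeta(y)$ with $y\ge j'$ are independent and uniform. The only dependence in $\zeta$ is that the colors on $[j',n_0]$ have mirror copies to the left of $-L$.

We now check that every call to `Extend`$_n$ succeeds when given the true colors on $[-n,n]$.

- For $n>5n_0$, the interval $[0.2n,0.6n]$ lies beyond $n_0$, so Theorem 2 applies directly.
- For $n_0\le n\le5n_0$, we have $0.2n\ge j'$. These calls read at most $\exp(O(n_0^{2/3}))\le\sqrt L$ symbols. With probability $1-o(1)$, the walk stays to the right of $-L$ for that long. On this event, replacing all colors on the negative half-line by $0$ changes neither the inputs nor the correct outputs. Theorem 2 applies to the modified scenery.

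The total failure probability is
$$o(1)+\sum_{n\ge n_0}\exp(-cn^{2/3})=o(1).$$

By Claims 16–18, with conditional probability $1-o(1)$ given $R$, the event $E$ holds and Step 2 produces the true colors of $\zeta$ on $[-n_0,n_0]$. It follows that
$$\Pr[E\text{ and }\mathcal D(\chi)\approx\xi]\ge(1-o(1))\Pr[R].$$
Claims 16 and 17 also give
$$\Pr[E]\le\Pr[R]+\Pr[X]=(1+o(1))\Pr[R].$$
Since $\Pr[R]>0$, any sufficiently large $L$ proves the theorem. ∎
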